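\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{mathtools,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjGTD}{Conjecture GTD}
\numberwithin{equation}{section}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\ch}{ch}
\allowdisplaybreaks

\begin{document}
\title{The generalized Tu--Deng Conjecture holds for all large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w(n)$ be the binary sum of digits of $n$. The generalized Tu--Deng Conjecture, due to Tang, Carlet, and Tang, asserts that
\[\bigl|\bigl\{(a,b)\in\{0,\ldots,2^k-2\}^2: ua+b\equiv t\bmod 2^k-1,\ w(a)+w(b)<k\bigr\}\bigr|\le 2^{k-1}\]
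for every $t$ and every $u$ coprime to $2^k-1$. The case $u=1$ is the Tu--Deng Conjecture, which was settled in 2026.

We prove the inequality for all $u$ and all $t$ once $k$ exceeds an absolute constant. Unless $\pm u$ is a power of two modulo $2^k-1$, we obtain the stronger bound $2^k(1/2-c/\sqrt k)$, which is best possible apart from the value of $c>0$.
\end{abstract}
\maketitle

\section{Introduction and results}
Let $w(n)$ denote the Hamming weight of the binary expansion of $n$. Put $N=2^k-1$ and $G=\dZ/N\dZ$, and define $w$ on $G$ by means of the representatives $0,\ldots,N-1$. Tang, Carlet, and Tang~\cite[Remark~2]{TCT} proposed the following extension of a conjecture of Tu and Deng~\cite{TD}; see also~\cite[Conjecture~3.3]{JLWZ}.

\begin{conjGTD}
Let $k\ge2$, let $u$ be a unit of $G$, and let $t\in G$. Set
\[S^{u}_{t,k}=\bigl\{(a,b)\in G^2: ua+b=t,\ w(a)+w(b)<k\bigr\}.\]
Then $P^u_{t,k}\coloneqq|S^u_{t,k}|/2^k\le1/2$.
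\end{conjGTD}

The motivation is cryptographic. Jin, Liu, Wu, and Zhang~\cite{JLWZ} attached to each $u$ Boolean functions in $2k$ variables whose algebraic immunity is optimal provided that the conjecture holds (see also~\cite{WJLL}).

The original conjecture is the case $u=1$. Spiegelhofer and Wallner~\cite{SW19} proved that $1/2-\varepsilon<P^1_{t,k}<1/2$ for all but $O_\varepsilon(2^k/k)$ values of $t$. In 2026, after Cheng's proof~\cite{Ch1} of Cusick's related conjecture, the inequality $P^1_{t,k}\le1/2$ was proved for all $k\geq2$ and $t\ne0$ by Liu, Luo, and Xie~\cite{LLX}, by Cusick~\cite{Cu}, and by Yuan et al.~\cite{Y}. (For $t=0$ it is trivial.) The cases of equality were determined in~\cite{Y,Ch2}. The case $u=-1$ had been proved earlier by Cohen and Flori~\cite{CF}. Since $w(2a)=w(a)$, these results cover the $2k$ multipliers $u=\pm2^j$. We know of no earlier proof, valid for all $t$ and arbitrarily large $k$, for any other multiplier.

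A counting argument shows how much room there is. For fixed $u$, the sets $S^u_{t,k}$ partition the set of words of length $2k$ and weight less than $k$. Hence
\begin{equation}\label{eq:mean}
\frac1N\sum_{t\in G}P^u_{t,k}=\frac{4^k-\binom{2k}k}{2^{k+1}N}=\frac12-\frac1{2\sqrt{\pi k}}+O(k^{-3/2}).
\end{equation}
An analytic proof therefore has to control each single value $P^u_{t,k}$ on the scale $k^{-1/2}$. Our main result does this.

\begin{theorem}\label{thm:main}
There are absolute constants $k_0,c,C>0$ such that Conjecture~\textup{GTD} holds for all $k\ge k_0$. Moreover, the following is true for these $k$.
\begin{enumerate}
\item[(a)] If the unit $u$ is not of the form $\pm2^j$, then for every $t\in G$
\[P^u_{t,k}\le\frac12-\frac c{\sqrt k}.\]
\item[(b)] For every unit $u$, all but at most $2^{0.98k}$ values of $t$ satisfy
\[\frac12-\frac C{\sqrt k}\le P^u_{t,k}\le\frac12-\frac c{\sqrt k}.\]
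\item[(c)] For all but at most $2^{Ck^{2/3}}$ units $u$ we have, for every $t\in G$,
\[P^u_{t,k}=\frac12-\frac1{2\sqrt{\pi k}}+O(k^{-11/20}).\]
\end{enumerate}
\end{theorem}

By~\eqref{eq:mean} the order $k^{-1/2}$ in (a) is optimal. Part (b) with $u=1$ sharpens both the interval and the exceptional set in~\cite[Theorem~1.1]{SW19}. Our proof uses the known cases $u=\pm1$. One step is a compactness argument, and we obtain no numerical value for $k_0$.

Two estimates for exponential sums underlie the theorem. Write $\e(\xi)=e^{2\pi\ii\xi}$, and let $\|\xi\|$ be the distance from $\xi$ to $\dZ$. For $x\in G$ we set
\[x_i=\frac{2^ix}N\in\dR/\dZ\qquad\text{and}\qquad\beta(x)=\sum_{i\bmod k}\|x_i\|.\]
Up to a bounded factor, $\beta(x)$ is the number of digit changes in the cyclic binary expansion of $x$. In both propositions $a$ is uniformly distributed on $G$.

\begin{proposition}\label{prp:twist}
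Let $x,z\in G$ and $\theta_1,\theta_2\in[-\pi,\pi]$, and put
\[\Psi=\E\, e^{\ii\theta_1w(a)+\ii\theta_2w(a+x)}\e(za/N).\]
Then $\Psi\ll e^{-c\beta(z)}$. If $z=0$, then $|\Psi|\le e^{-c\theta_1^2\beta(x)}+O(2^{-k})$.
\end{proposition}

We call a unit $u$ \emph{exceptional} if $d(u\pm2^j)=0$ in $G$ for some sign, some $j$, and some integer $1\le d\le2^{k^{2/3}}$. In this case $u^{-1}$ is exceptional as well.

\begin{proposition}\label{prp:minor}
If the unit $u$ is not exceptional, then
\[\varphi(\theta)\coloneqq\E\,e^{\ii\theta(w(ua-t)-w(a))}\ll k^{-3/5}\]
uniformly for $t\in G$ and $k^{-1/20}\le\theta\le\pi$.
\end{proposition}

The plan is to write $1/2-P^u_{t,k}$ as an integral involving $\varphi$ and to distinguish three kinds of multipliers. For most $u$ the two weights behave like independent variables. If $u$ satisfies a suitable relation $uq=q'$ with $\beta(q)$ and $\beta(q')$ small, we use a cumulant expansion, and the conjecture comes down to the inequality $|\kappa_3|<3\kappa_2$ with some room to spare. For exceptional $u$, the value $P^u_{t,k}$ is very nearly an average of values $P^{\pm1}_{t',k}$.

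The use of characteristic functions and cumulants follows Spiegelhofer and Wallner's work~\cite{SW23} on $w(n+t)-w(n)$, which refines a central limit theorem of Emme and Hubert~\cite{EH}. In particular, the second estimate in Proposition~\ref{prp:twist} and the case $u=1$ of Theorem~\ref{thm:main}(b) are cyclic relatives of estimates in~\cite{SW23}. The new point is uniformity in $u$.

Throughout, $k$ is large, indices of digits are read modulo $k$, and $c,C$ are positive constants that may change from line to line. We put $\ell=\lceil(\log k)^2\rceil$. A quantity is \emph{negligible} if it is $O_A(k^{-A})$ for every $A$, and $X\approx Y$ means that $X-Y$ is negligible. Replacing a uniform element of $G$ by $k$ independent fair digits changes probabilities by $O(2^{-k})$, and we do so freely. Let $\sigma$ be the $1$-periodic function equal to $-1$ on $[0,1/2)$ and to $1$ on $[1/2,1)$. Then
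\begin{equation}\label{eq:w}
w(x)-\frac k2=\frac12\sum_{i\bmod k}\sigma(x_i).
\end{equation}

\section{Proof of Proposition~\ref{prp:twist}}
Let $\varepsilon_i(x)\in\{0,1\}$ be the coefficient of $2^i$ in $x$, and let $\ch(x)$ be the number of $i\bmod k$ with $\varepsilon_{i-1}(x)\ne\varepsilon_i(x)$. The following facts will be used often.

\begin{lemma}\label{lem:beta}
Let $x,y\in G$.
\begin{enumerate}
\item[(i)] $\beta(x+y)\le\beta(x)+\beta(y)$ and $\beta(-x)=\beta(2x)=\beta(x)$.
\item[(ii)] $\ch(x)/4\le\beta(x)\le\ch(x)$, and $\sum_i\|x_i\|^{1/2}\asymp\sum_i\|x_i\|^2\asymp\beta(x)$. At most $\ell\ch(x)$ indices satisfy $\|x_i\|>2^{-\ell}$.
\item[(iii)] $x$ is a sum of $\ch(x)$ terms $\pm2^j$ with distinct exponents.
\item[(iv)] If $x\ne0$ and $dx=0$ for a positive integer $d$, then $\beta(x)\gg k/\log d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear, and (iii) follows from $x=2x-x$. For $x\ne0$, the binary expansion of $x_i$ is the periodic word $\varepsilon_{-i-1}(x)\varepsilon_{-i-2}(x)\cdots$. If it starts with exactly $n$ equal digits, then $2^{-n-1}\le\|x_i\|\le2^{-n}$. A maximal block of $L$ equal digits yields each of $n=1,\ldots,L$ once, and there are $\ch(x)$ blocks. This gives (ii). In (iv) we have $\|x_i\|\ge1/d$, so no block is longer than $\log_2d$.
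\end{proof}

We turn to the proposition. Let $a$ be a random word of $k$ digits, and add $x$ to it with cyclic carries. Call $i$ a \emph{reset} if $a$ and $x$ have the same digit at $i$. The carry leaving a reset is $\varepsilon_i(x)$, and every other position passes its incoming carry on. If there is a reset, the carries are therefore determined. Apart from $O(1)$ words $a$, the two weights in $\Psi$ can be read off from this addition.

Suppose that to some positions $i$ we have attached a number $\omega_i$ and an event $E_i$ with the following properties. The event has probability at least $1/8$ and depends only on the digits of $a$ at $i-3,i-2,i-1,i+1$. On $E_i$, changing the $i$th digit of $a$ from $0$ to $1$ multiplies the integrand by $\e(\omega_i)$.

Choose greedily a set $I$ of these positions which has disjoint windows $[i-3,i+1]$ and carries at least $1/9$ of $\sum\|\omega_i\|^2$. Averaging first over the digits in $I$ and then using the independence of the events $E_i$, we get
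\begin{equation}\label{eq:flip}
|\Psi|\le\prod_{i\in I}\Bigl(1-\frac{1-|\cos\pi\omega_i|}8\Bigr)+O(2^{-k})\le\exp\Bigl(-c\sum\|\omega_i\|^2\Bigr)+O(2^{-k}).
\end{equation}

Let $z=0$. For each $i$ with $\varepsilon_{i-1}(x)\ne\varepsilon_i(x)$, let $E_i$ be the event that $i-1$ and $i+1$ are resets. The change of the $i$th digit then creates exactly one carry. Since $w(a+x)$ is $w(a)+w(x)$ minus the number of carries, it does not change. Thus $\omega_i=\theta_1/2\pi$, and the second estimate follows.

For the first estimate, call $i$ \emph{good} if $\varepsilon_j(x)=\varepsilon_i(x)$ for some $j\in\{i-3,i-2,i-1\}$. Fix such a $j$, and let $E_i$ be the event that $j$ is the last reset before $i$. On $E_i$ the carries entering and leaving $i$ both equal $\varepsilon_i(x)$, so the change raises both weights by one. Thus $\omega_i=z_i+(\theta_1+\theta_2)/2\pi$.

A position that is not good is followed by two good ones. Hence for every $i$ there is $j\in\{i-2,i-1,i\}$ such that $j$ and $j+1$ are good, and then
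\[\|\omega_j\|+\|\omega_{j+1}\|\ge\|z_{j+1}-z_j\|=\|z_j\|\ge\|z_i\|/4.\]
It follows that $\sum\|\omega_i\|^2\gg\beta(z)$, and~\eqref{eq:flip} completes the proof.\qed

\section{Proof of Proposition~\ref{prp:minor}}
Let $0\le\theta\le\pi$; all estimates are uniform in $\theta$. Define
\[F(h)=\E\,e^{\ii\theta w(a)}\e(-ha/N),\qquad \nu(h)=|F(h)|^2,\qquad\Phi(h)=\frac1k\sum_{i\bmod k}\e(h_i).\]
By Parseval's identity $\nu$ is a probability measure on $G$. Summation digit by digit, as in Gelfond~\cite{G}, gives
\begin{equation}\label{eq:riesz}
|F(h)|=\prod_{i\bmod k}|\cos(\theta/2-\pi h_i)|+O(2^{-k}).
\end{equation}
The Fourier coefficients of $\nu$ are
\[\gamma_x\coloneqq\sum_h\nu(h)\e(xh/N)=\E\,e^{\ii\theta(w(a+x)-w(a))}.\]
They satisfy $\gamma_{2x}=\gamma_x$, $\gamma_{-x}=\overline{\gamma_x}$ and, by Proposition~\ref{prp:twist},
\begin{equation}\label{eq:decay}
|\gamma_x|\le e^{-c\theta^2\beta(x)}+O(2^{-k}).
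\end{equation}
We also note that $1-\Re\Phi(h)\asymp\beta(h)/k$ and that, for $v\in G$,
\begin{equation}\label{eq:second}
\nu\bigl\{h:|\Phi(vh)|\ge1/4\bigr\}\le16\sum_h\nu(h)|\Phi(vh)|^2=\frac{16}k\sum_{j\bmod k}\gamma_{v(2^j-1)}.
\end{equation}

Since $\varphi(\theta)=\sum_hF(h)\overline{F(uh)}\e(-ht/N)$, we have
\begin{equation}\label{eq:rho}
|\varphi(\theta)-\nu(0)|\le\rho\coloneqq\sum_{h\ne0}\sqrt{\nu(h)\nu(uh)}.
\end{equation}
The sum $\rho$ is the same for $u$ and $u^{-1}$. If $T\subseteq G$ and $\nu(G\setminus T)$ is negligible, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{eq:T}
\rho\le\max_{v\in\{u,u^{-1}\}}\nu\bigl\{h\in T\setminus\{0\}:vh\in T\bigr\}+O(1/k).
\end{equation}

We need three lemmas on $\nu$. The \emph{support} of $x\in G$ is the set of $i$ with $\|x_i\|>2^{-\ell}$. For example, the support of $2^j$ is $\{-j-\ell,\ldots,-j-1\}$. Two elements are \emph{separated} if their supports have cyclic distance greater than $\ell$. By Lemma~\ref{lem:beta}, $x$ and $2^jx$ are separated for all but $O(\beta(x)^2\ell^3)$ values of $j$.

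\begin{lemma}\label{lem:factor}
Let $x$ and $y$ be sums of boundedly many elements of $G$, each summand of $x$ being separated from each summand of $y$. Then $\gamma_{x+y}\approx\gamma_x\gamma_y$.
\end{lemma}
\begin{proof}
Let $I$ and $J$ be the unions of the supports of the summands of $x$ and $y$, respectively. By~\eqref{eq:w},
\[w(a+x+y)-w(a)=\frac12\sum_i\bigl(\sigma(a_i+x_i+y_i)-\sigma(a_i)\bigr).\]
Perturbing the arguments by $O(2^{-\ell})$ changes this sum only with negligible probability. So we may drop $x_i$ for $i\notin I$, drop $y_i$ for $i\notin J$, and truncate each $a_i$ after $\ell$ digits. What remains is a sum over $I$ plus a sum over $J$, and these depend on disjoint sets of digits of $a$. For the same reason, the two sums equal $w(a+x)-w(a)$ and $w(a+y)-w(a)$ outside an event of negligible probability.
\end{proof}

\begin{lemma}\label{lem:gap}
We have $\gamma_1\approx e^{\ii\theta}/(2-e^{-\ii\theta})$, so that $|\gamma_1|^2\approx1/(5-4\cos\theta)$. For odd integers $5\le s\le2^{k-\ell}$ we have $|\gamma_s|^2\le|\gamma_1|^2-c\theta^2+O(1/k)$.
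\end{lemma}
\begin{proof}
For $0\le s\le2^{k-\ell}$ we have $\gamma_s\approx\tilde\gamma_s$, where $\tilde\gamma_s$ is the mean value of $e^{\ii\theta(w(n+s)-w(n))}$ over all integers $n\ge0$. Indeed, a carry leaves the lowest $k$ digits with probability $O(2^{-\ell})$. Splitting by the parity of $n$ gives the well-known recurrence (see~\cite{B,SW23})
\[\tilde\gamma_0=1,\qquad\tilde\gamma_{2s}=\tilde\gamma_s,\qquad 2\tilde\gamma_{2s+1}=e^{\ii\theta}\tilde\gamma_s+e^{-\ii\theta}\tilde\gamma_{s+1}.\]
It determines $\tilde\gamma_1$ and shows that $|\tilde\gamma_s|\le|\tilde\gamma_1|$ for $s\ge1$. Applying it twice, we obtain
\[4\tilde\gamma_{4s+1}=(1+2e^{\ii\theta})\tilde\gamma_s+e^{-2\ii\theta}\tilde\gamma_{s+1},\qquad 4\tilde\gamma_{4s+3}=e^{2\ii\theta}\tilde\gamma_s+(1+2e^{-\ii\theta})\tilde\gamma_{s+1}.\]
The claim follows, since $|1+2e^{\ii\theta}|\le3-c\theta^2$ and $|\tilde\gamma_1|\ge1/3$.
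\end{proof}

\begin{lemma}\label{lem:conc}
Let $\beta(m)\le k^{1/6}$, and let $\eta>0$ be fixed. Outside a set of negligible $\nu$-measure we have
\[|\Phi(mh)-\gamma_m|\le k^{-1/4}\qquad\text{and}\qquad\beta(h)\le k^\eta(1+k\theta^2).\]
\end{lemma}
\begin{proof}
We may assume that $m\ne0$. Join $i$ and $j$ if $2^im$ and $2^jm$ are not separated. Each index has at most $\Delta\ll\beta(m)^2\ell^3$ neighbours. Fix an integer $p\geq1$ and expand the $2p$th absolute moment of $\sum_i(\e(mh_i)-\gamma_m)$ with respect to $\nu$. By Lemma~\ref{lem:factor}, the term belonging to a tuple of indices factors over the connected components of the tuple, up to a negligible error. A component with a single entry gives the factor $0$. There are $O_p(k^n\Delta^{2p-n})$ tuples with $n$ components, so the moment is $O_p((k\Delta)^p)$. As $p$ is arbitrary, Markov's inequality gives the first claim.

For the second claim take $m=1$ and expand the $p$th moment of $\sum_i(1-\cos2\pi h_i)\asymp\beta(h)$. The summands lie in $[0,2]$ and have mean $1-\Re\gamma_1\ll\theta^2+1/k$. So each component contributes $O_p(\theta^2+1/k)$, and the moment is $O_p(\ell^{3p}(1+k\theta^2)^p)$.
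\end{proof}

Now let $\theta\ge k^{-1/20}$, and let $u$ be non-exceptional. By~\eqref{eq:riesz}, $\nu(0)$ is negligible, so it suffices to prove $\rho\ll k^{-3/5}$.

Suppose first that $\beta(v(2^p-1))>2k^{1/8}$ for both $v\in\{u,u^{-1}\}$ and all $1\le p\le k^{3/5}$. Then the indices $j$ with $\beta(v(2^j-1))\le k^{1/8}$ are more than $k^{3/5}$ apart, so there are at most $k^{2/5}$ of them. For all other $j$ the coefficient $\gamma_{v(2^j-1)}$ is negligible by~\eqref{eq:decay}. By Lemmas~\ref{lem:gap} and~\ref{lem:conc} we may take $T=\{h:|\Phi(h)|\ge1/4\}$ in~\eqref{eq:T}, and~\eqref{eq:second} gives the bound.

Otherwise, passing to a multiple of $p$ if necessary, we find $v\in\{u,u^{-1}\}$ and $4\ell<p\le k^{3/5}$ such that $\beta(v(2^p-1))\ll\ell k^{1/8}$. We assume that $\rho\ge1/k$ and derive a contradiction in three steps.

\emph{Step 1: the values $\beta(v(2^j-1))$ are bounded on a subgroup.}
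We claim that
\begin{equation}\label{eq:transfer}
|\gamma_{vm}-\gamma_m|\le2k^{-1/4}\qquad\text{whenever }\beta(m),\beta(vm)\le k^{1/6}.
\end{equation}
Indeed, by Lemma~\ref{lem:conc} and Cauchy--Schwarz, those $h$ for which $|\Phi(vm\cdot h)-\gamma_{vm}|$ or $|\Phi(m\cdot vh)-\gamma_m|$ exceeds $k^{-1/4}$ make a negligible contribution to $\rho$. So there is an $h$ for which neither does.

Let $H$ be the subgroup of $\dZ/k\dZ$ generated by $p$, so that $|H|\ge k^{2/5}$. Call $j$ \emph{far} if its cyclic distance from $0$ exceeds $2\ell$. In that case $\gamma_{2^j-1}\approx|\gamma_1|^2$ by Lemma~\ref{lem:factor}. If $j$ is far and $\beta(v(2^j-1))\le k^{1/6}$, then~\eqref{eq:decay} and~\eqref{eq:transfer} yield
\[\exp\bigl(-c\theta^2\beta(v(2^j-1))\bigr)\ge e^{-2\theta^2}-3k^{-1/4}\ge e^{-3\theta^2}.\]
Hence in fact $\beta(v(2^j-1))\le C_1$ with an absolute constant $C_1$.

Of any two consecutive terms of $p,2p,3p,\ldots$ at least one is far, and replacing $j$ by $j+p$ increases $\beta(v(2^j-1))$ by $O(\ell k^{1/8})$. By induction, the bound $C_1$ holds for all far $j\in H$. Every element of $H$ is a difference of two far elements of $H$. Therefore $\beta(v(2^j-1))\le2C_1$ for all $j\in H$.

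\emph{Step 2: $v$ is close to a periodic element.}
Let $n=\gcd(p,k)$. For $j'\in H$ consider
\[\Sigma(j')=\sum_{j\in H}\sum_{0\le i<n}\|v_{i+j}-v_{i+j'}\|+|H|\,\|(2^n-1)v_{j'}\|.\]
By Step~1, each of the two terms has average at most $2C_1$ over $j'\in H$. Choose $j'$ with $\Sigma(j')\le4C_1$. Let $y/N$ be the multiple of $1/(2^n-1)$ nearest to $v_{j'}$; it lies at distance $\|(2^n-1)v_{j'}\|/(2^n-1)$ from $v_{j'}$. Then $2^jy=y$ for all $j\in H$, and the triangle inequality gives $\beta(v-y)\le\Sigma(j')$. Thus
\[v=s+y,\qquad\beta(s)\le4C_1,\qquad(2^n-1)y=0.\]
Here $s\ne0$, because $v$ is a unit and $n<k$.

\emph{Step 3: $s=\pm2^i$.}
The expansion of $s$ contains a block of length $\gg k$. So $s=\pm2^is'$ with an odd integer $1\le s'\le2^{k-\ell}/3$. Choose $j\in H$ such that $z$ and $2^jz$ are separated for each $z\in\{1,3,s,3s\}$. Since $v(2^j-1)=s(2^j-1)$, Lemma~\ref{lem:factor} and~\eqref{eq:transfer}, applied with $m=2^j-1$ and $m=3(2^j-1)$, give
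\[|\gamma_{s'}|^2=|\gamma_1|^2+O(k^{-1/4}),\qquad|\gamma_{3s'}|^2=|\gamma_3|^2+O(k^{-1/4}).\]
As $\theta^2\ge k^{-1/10}$, Lemma~\ref{lem:gap} excludes $s'\ge5$. It also excludes $s'=3$, which would give $|\gamma_9|^2=|\gamma_1|^2+O(k^{-1/4})$. Hence $s'=1$, and $v$ is exceptional with $d=2^n-1$. This contradiction finishes the proof.\qed

\section{Proof of Theorem~\ref{thm:main}}
Let $a$ be uniform on $G$, and put $D=w(ua-t)-w(a)$. For an integer-valued random variable $X$ with $|X|\le k$ we write $\delta(X)=1/2-\Prob(X>0)$. Since $w(-x)=k-w(x)$ for $x\ne0$,
\begin{equation}\label{eq:PD}
\frac12-P^u_{t,k}=\delta(D)+O(2^{-k}).
\end{equation}
Let $\varphi_X$ be the characteristic function of $X$. For $n\in\dZ$ we have $\frac1\pi\int_0^\pi\sin(n\theta)\cot(\theta/2)\dd\theta=\operatorname{sgn}n$, and therefore
\begin{equation}\label{eq:inv}
\delta(X)=\frac1{2\pi}\int_0^\pi\bigl(\Re\varphi_X(\theta)-\cot(\theta/2)\,\Im\varphi_X(\theta)\bigr)\dd\theta.
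\end{equation}
Since $|\Im\varphi_X(\theta)|\le k\theta$, the range $\theta\le k^{-2}$ contributes $O(1/k)$. In the remaining range, a uniform error in $\varphi_X$ is amplified by a factor $O(\log k)$ at most.

We call a unit $u$ \emph{structured} if there are $v\in\{u,u^{-1}\}$ and an integer $q$ such that
\begin{equation}\label{eq:struct}
1\le q\le2^{k^{2/3}},\qquad\beta(q)\le k^{1/100},\qquad\beta(vq)\le k^{1/100}.
\end{equation}
The implied constants in the next three statements are absolute.

\begin{proposition}\label{prp:generic}
If $u$ is neither exceptional nor structured, then for all $t$
\[\delta(D)=\frac1{2\sqrt{\pi k}}+O(k^{-11/20}).\]
\end{proposition}

\begin{proposition}\label{prp:structured}
If $u$ is structured but not exceptional, then $\delta(D)\asymp k^{-1/2}$ for all $t$.
\end{proposition}

\begin{proposition}\label{prp:exceptional}
Let $u$ be exceptional. Then $\delta(D)\asymp k^{-1/2}$ for all but at most $2^{0.98k}$ values of $t$. If $u$ is not of the form $\pm2^j$, then $\delta(D)\ge ck^{-1/2}$ for all $t$.
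\end{proposition}

By~\eqref{eq:PD}, these propositions imply parts (a) and (b) of Theorem~\ref{thm:main}. Part (a) and the known cases $u=\pm2^j$ give Conjecture~GTD for $k\ge k_0$. For (c), note that an equation $qv=y$ has at most $q$ solutions $v\in G$, and that only $\exp(O(k^{1/100}\log k))$ elements $y$ satisfy $\beta(y)\le k^{1/100}$. Hence there are $2^{O(k^{2/3})}$ exceptional or structured units. It remains to prove the three propositions.

\subsection{Proof of Proposition~\ref{prp:generic}}
Put $\eta=1/1000$. We will show that $\rho\ll k^{\eta-3/5}$ for $0\le\theta\le k^{-1/20}$. By~\eqref{eq:riesz}, \eqref{eq:rho} and Proposition~\ref{prp:minor}, it follows that $\varphi(\theta)=\cos^{2k}(\theta/2)+O(k^{\eta-3/5})$ on $[0,\pi]$. Then~\eqref{eq:inv} gives $\delta(D)=\frac12\binom{2k}k4^{-k}+O(k^{-11/20})$, as required.

We apply~\eqref{eq:T} with $T=\{h:\beta(h)\le k^\eta(1+k\theta^2)\}$, which Lemma~\ref{lem:conc} allows. Fix $v\in\{u,u^{-1}\}$. For every $y\in G$ and every integer $m$ with $1\le|m|\le2^{k^{3\eta}}$ we have
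\begin{equation}\label{eq:few}
\bigl|\{i\bmod k:\beta(y+2^imv)\le2k^{2\eta}\}\bigr|\le k^{2/5}.
\end{equation}
Otherwise two such indices would be at distance $1\le p\le k^{3/5}$, and $q=|m|(2^p-1)$ would satisfy~\eqref{eq:struct}.

\emph{The range $k\theta^2\le k^\eta$.}
Put $g(\xi)=\cos^2(\theta/2-\pi\xi)+1/k$ and $\tilde\nu(h)=\prod_ig(h_i)$. By~\eqref{eq:riesz} we have $\nu(h)\ll\tilde\nu(h)+4^{-k}$. A combination of $1,2,\ldots,2^{k-1}$ with coefficients $0,\pm1$ vanishes in $G$ only if all coefficients are equal. Expanding the product into characters, we therefore find
\begin{equation}\label{eq:total}
\sum_h\tilde\nu(h)=N\bigl((1/2+1/k)^k+2\cdot4^{-k}\cos k\theta\bigr)\ll1.
\end{equation}

Let $h\in T\setminus\{0\}$, and write $h$ as a sum of $O(k^{2\eta})$ terms $\pm2^j$ with distinct exponents. Take a maximal cyclic chain of these exponents with gaps at most $\ell$. Its terms add up to $2^im$, where $m$ is odd and $|m|\le2^{k^{3\eta}}$. Write $h=h'+2^im$. The terms of $h'$ and those of $2^im$ have disjoint supports. So for each $j$, one of $\|h'_j\|$ and $\|(2^im)_j\|$ is at most $k2^{-\ell}$. Since $\log g$ has Lipschitz constant $O(k)$, we obtain
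\begin{equation}\label{eq:split}
\tilde\nu(h)\ll\tilde\nu(h')\,\tilde\nu(m)/\tilde\nu(0).
\end{equation}

Let $n=\lceil k^{3\eta}\rceil+\ell$. For $1\le j\le k$ we have $2^{k-j}m/N=m2^{-j}+O(2^{-\ell})$, which is $O(2^{-\ell})$ when $j>n$. Also $g(0)^{-n}\ll1$. Hence $\tilde\nu(m)/\tilde\nu(0)\ll\prod_{j=1}^ng(m2^{-j})$. We sum over the odd residues $m$ modulo $2^n$, highest digit first, using $g(\xi)+g(\xi+1/2)=1+2/k$. This gives
\begin{equation}\label{eq:cluster}
\sum_{\substack{m\text{ odd}\\|m|\le2^{k^{3\eta}}}}\frac{\tilde\nu(m)}{\tilde\nu(0)}\ll g(1/2)(1+2/k)^{n-1}\ll k^{\eta-1}.
\end{equation}
For given $h'$ and $m$, at most $k^{2/5}$ indices $i$ satisfy $v(h'+2^im)\in T$, by~\eqref{eq:few}. Together with~\eqref{eq:total}--\eqref{eq:cluster}, this yields $\nu\{h\in T\setminus\{0\}:vh\in T\}\ll k^{\eta-3/5}$.

\emph{The range $k\theta^2>k^\eta$.}
On $T$ we now have $\beta\le2k^{1+\eta}\theta^2=o(k)$, and so $|\Phi|\ge1/4$. Suppose that no $j$ satisfies
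\begin{equation}\label{eq:mid}
k^{2\eta}<\beta(v(2^j-1))\le\ell\theta^{-2}.
\end{equation}
Then~\eqref{eq:decay}, \eqref{eq:second} and~\eqref{eq:few} give $\nu\{h:vh\in T\}\ll k^{-3/5}$.

Suppose instead that $j$ satisfies~\eqref{eq:mid}, and put $y=v(2^j-1)$ and $M=\beta(y)$. Choose an even $n$ with $\ell^2\theta^{-2}\le nM\le3\ell^2\theta^{-2}$. Then $n\ge\ell$ and $nM=o(k)$. Let $Z$ be a sum of $n$ independent uniform elements of $\{\pm2^i\}\subseteq G$, so that $\E\e(Zz/N)=(\Re\Phi(z))^n\ge0$ for all $z$. If $vh\in T$, then $\beta(yh)\le4k^{1+\eta}\theta^2$, and so
\[n\bigl(1-\Re\Phi(yh)\bigr)\ll nk^\eta\theta^2\ll\ell^2k^{-\eta}=o(1).\]
Consequently
\[\nu\{h:vh\in T\}\le2\sum_h\nu(h)(\Re\Phi(yh))^n=2\,\E\gamma_{Zy}.\]
On the other hand, $\E(1-\Re\Phi(Zy))=1-(\Re\Phi(y))^n\gg nM/k$, whence $\E\beta(Zy)\gg nM$. Changing one summand of $Z$ changes $\beta(Zy)$ by at most $2M$. By the bounded differences inequality~\cite{M}, $\beta(Zy)$ falls below its mean by $\lambda$ or more with probability at most $\exp(-\lambda^2/(2nM^2))$. Hence $\beta(Zy)\gg\ell^2\theta^{-2}$ outside an event of probability $e^{-cn}$. By~\eqref{eq:decay}, $\E\gamma_{Zy}$ is negligible.\qed

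\subsection{Proof of Proposition~\ref{prp:structured}}
For $a',b',q,q'\in G$ and $x$ uniform on $G$ we consider
\begin{equation}\label{eq:X}
X=w(b'+q'x)-w(a'+qx),\qquad\kappa_2=\E X^2,\qquad\kappa_3=\E X^3.
\end{equation}
The first lemma reduces our task to an inequality between $\kappa_2$ and $\kappa_3$. The other two prove that inequality.

\begin{lemma}\label{lem:edge}
Let $q,q'\ne0$ and $\beta(q),\beta(q')\le k^{1/100}$. If $\kappa_2\ll k$ and $\kappa_2-|\kappa_3|/3\ge ck$, then the range $0\le\theta\le k^{-1/20}$ contributes a positive amount $\asymp k^{-1/2}$ to~\eqref{eq:inv}.
\end{lemma}
\begin{proof}
By~\eqref{eq:w}, $X$ is a sum of $2k$ terms $\pm\frac12\sigma(\cdot)$. By Lemma~\ref{lem:beta}(iv), each argument is uniform on a coset of a subgroup of $\dR/\dZ$ of order at least $\exp(ck^{99/100})$. In particular $\E X\approx0$. Each argument is also a constant plus $O(k^{1/100})$ terms $\pm x_j$. Truncating all $x_j$ after $\ell$ digits therefore changes $X$ only with negligible probability. After truncation, each term shares digits of $x$ with fewer than $\Delta$ other terms, where $\Delta\ll k^{1/50}\ell^2$.

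We use the following bound of F\'eray, M\'eliot, and Nikeghbali~\cite[Section~9]{FMN}. If $n$ random variables bounded by $A$ have a dependency graph of maximal degree less than $\Delta$, then the $j$th cumulant of their sum has modulus at most $2^{j-1}j^{j-2}n\Delta^{j-1}A^j$. Thus the cumulant series converges for $|\theta|\le c/\Delta$, and for $\theta\le k^{-1/20}$ we get
\[\varphi_X(\theta)\approx\exp\bigl(-\kappa_2\theta^2/2-\ii\kappa_3\theta^3/6+O(k\Delta^3\theta^4)\bigr).\]
Since $\Delta^3\theta^2=o(1)$, this is negligible for $\theta\ge\ell k^{-1/2}$. For smaller $\theta$ it equals $e^{-\kappa_2\theta^2/2}(1-\ii\kappa_3\theta^3/6)+O(k^{-9/10})$. Up to $o(k^{-1/2})$, the contribution to~\eqref{eq:inv} is therefore
\[\frac1{2\pi}\int_0^\infty e^{-\kappa_2\theta^2/2}\Bigl(1+\frac{\kappa_3\theta^2}3\Bigr)\dd\theta=\frac{\kappa_2+\kappa_3/3}{2\sqrt{2\pi}\,\kappa_2^{3/2}}.\qedhere\]
\end{proof}

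\begin{lemma}\label{lem:rational}
Fix coprime odd integers $r,s$. In~\eqref{eq:X} take $q=s$ and $q'=r$, and put $\tau=sb'-ra'$. Then $\kappa_2\le k+o(1)$, and the following holds.
\begin{enumerate}
\item[(i)] If $|rs|\ge3$, then $\kappa_2-|\kappa_3|/3\ge k/24+o(1)$.
\item[(ii)] If $s=1$, $r=\pm1$ and $\beta(\tau)\ge k/10$, then $\kappa_2-|\kappa_3|/3\ge ck$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $X=\sum_iX_i$, where $2X_i=\sigma(rx_i+b'_i)-\sigma(sx_i+a'_i)$. The variable $X_i$ has negligible mean and, outside an event of negligible probability, it is determined by the first $\ell$ digits of $x_i$. In the expansions of $\E X^2$ and $\E X^3$ we may therefore restrict ourselves to indices lying in an arc $[i,i+2\ell]$, where $i$ is one of the indices.

Such a product is a step function of $x_i$ with $O(4^\ell)$ steps, so we may take $x_i$ uniform on $\dR/\dZ$. The shift $x_i\mapsto x_i+1/2$ changes the sign of $X_i$ and fixes $X_{i+j}$ for $j\ge1$. Only the terms $X_i^2$ and $X_i^2X_{i+j}$ survive.

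Put $\xi=sx_i+a'_i$ and $\zeta=rx_i+b'_i$, so that
\[2X_i^2=1-\sigma(\xi)\sigma(\zeta),\qquad2X_{i+j}=\sigma(2^j\zeta)-\sigma(2^j\xi).\]
Given $\xi$, the point $\zeta$ is uniform on the $|s|$ solutions of $s\zeta=r\xi+\tau_i$. The Fourier coefficients of $\sigma$ are $2\ii/(\pi m)$ for odd $m$ and $0$ for even $m$. Hence
\[\E(\sigma(\zeta)\mid\xi)=\sigma(r\xi+\tau_i)/s,\qquad\text{and likewise}\qquad\E(\sigma(\xi)\mid\zeta)=\sigma(s\zeta-\tau_i)/r.\]
In the same way $\int_0^1\sigma(\xi)\sigma(r\xi+\alpha)\dd\xi=(1-4\|\alpha\|)/r$. With
\[I_j(r,\alpha)=\int_0^1\sigma(\xi)\sigma(2^j\xi)\sigma(r\xi+\alpha)\dd\xi\ll_r2^{-j},\qquad I(r,\alpha)=\sum_{j\ge1}I_j(r,\alpha),\]
we obtain
\begin{equation}\label{eq:kappa}
\kappa_2\approx\sum_i\Bigl(\frac12-\frac{1-4\|\tau_i\|}{2rs}\Bigr),\qquad\frac{\kappa_3}3\approx\frac14\sum_i\Bigl(\frac{I(r,\tau_i)}s-\frac{I(s,-\tau_i)}r\Bigr).
\end{equation}
In particular $\kappa_2\le k+o(1)$. Note also that $I(-r,\alpha)=-I(r,-\alpha)$.

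\emph{Proof of} (i). We first bound $I(r,\alpha)$ for odd $r>0$. The function $V(\xi)=1/4-\|\xi\|$ is an antiderivative of $\sigma$. It satisfies
\begin{equation}\label{eq:V}
|V(\xi)|=\frac18+\frac{V(2\xi)}2,\qquad\sum_{l\bmod n}V\Bigl(\xi+\frac ln\Bigr)=\begin{cases}V(n\xi)/n,&n\text{ odd},\\0,&n\text{ even},\end{cases}
\end{equation}
the second identity being clear from the Fourier series. By periodicity,
\[I_j=-2\int_0^{1/2}\sigma(2^j\xi)\sigma(r\xi+\alpha)\dd\xi.\]
Integrating over each of the $2^j$ intervals on which $\sigma(2^j\xi)$ is constant, we get
\[|I_j|\le\frac4r\sum_{l\bmod2^j}\Bigl|V\Bigl(\alpha+\frac{rl}{2^{j+1}}\Bigr)\Bigr|=\frac{2^j}{2r}.\]
Alternatively, we may integrate $\sigma(2^j\xi)$ between the jumps $\xi_0+l/(2r)$ of $\sigma(r\xi+\alpha)$. This gives
\[|I_j|\le2^{1-j}\Bigl(\frac12+2\sum_{l\bmod r}\Bigl|V\Bigl(2^j\xi_0+\frac{2^{j-1}l}r\Bigr)\Bigr|\Bigr)\le2^{1-j}\Bigl(\frac12+\frac r4+\frac1{4r}\Bigr)=\frac{(r+1)^2}{2^{j+1}r}.\]
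For $r\ge3$ let $2^J\le r+1<2^{J+1}$. Using the first bound for $j\le J$ and the second for $j>J$, we find
\[2r\sum_{j\ge3}|I_j|\le2^{J+1}-8+(r+1)^22^{-J}\le3r-5.\]
For $r=1$ the second bound gives $\sum_{j\ge3}|I_j|\le1/2$.

The function $\sigma(\xi)(\sigma(2\xi)+\sigma(4\xi))$ equals $2$ on $(-1/8,1/8)$, equals $-2$ on $(3/8,5/8)$, and vanishes almost everywhere else modulo $1$. Since $V$ is even and $1$-Lipschitz,
\[r|I_1+I_2|=4|V(\alpha+r/8)-V(\alpha-r/8)|\le\min(1,4\|2\alpha\|).\]
Altogether,
\begin{equation}\label{eq:I}
r|I(r,\alpha)|\le\frac{3r}2\quad(r\ge1),\qquad r|I(r,\alpha)|\le4\|2\alpha\|+\frac{3r-5}2\quad(r\ge3).
\end{equation}

Return to general $r,s$, and let $R=\max(|r|,|s|)\ge3$ and $S=\min(|r|,|s|)$. We multiply the $i$th terms in~\eqref{eq:kappa} by $4RS$. Since $\bigl|1-4\|\alpha\|\bigr|=1-2\|2\alpha\|$, the term of $\kappa_2$ becomes at least $2RS-2+4\|2\tau_i\|$. By~\eqref{eq:I}, the modulus of the term of $\kappa_3/3$ becomes at most $4\|2\tau_i\|+(3R-5)/2+3S/2$. The difference is at least $(4RS-3R-3S+1)/2\ge RS/6$. This proves (i).

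\emph{Proof of} (ii). For $r=-1$, \eqref{eq:kappa} gives $\kappa_3\approx0$ and $\kappa_2\approx k-2\beta(\tau)$. The latter is at least $k/4$, because $\|\alpha\|+\|2\alpha\|\le3/4$.

Let $r=1$. For $0\le\alpha<1/2$, the product $\sigma(\xi)\sigma(\xi+\alpha)$ is negative exactly on $[-\alpha,0)$ modulo $1/2$. This gives $I_j(1,\alpha)=2^{2-j}\sigma(\alpha)\|2^j\alpha\|$. The formula extends to all $\alpha$, as both sides change sign under $\alpha\mapsto\alpha+1/2$. Hence
\[\kappa_2-\frac{|\kappa_3|}3\ge2\sum_i\|\tau_i\|\Bigl(1-\Bigl|\sum_{j\ge1}2^{-j}\sigma(\tau_{i-j})\Bigr|\Bigr)+o(1),\]
and all terms are nonnegative. There are $\ch(\tau)\ge k/10$ indices $i$ with $\sigma(\tau_i)\ne\sigma(\tau_{i+1})$, and they satisfy $\|\tau_i\|\ge1/4$. The distances from each such index to the second preceding one add up to $2k$, so at least $k/20$ of these distances are at most $40$. For the corresponding $i$, both signs occur among $\sigma(\tau_{i-1}),\ldots,\sigma(\tau_{i-40})$, and the bracket is at least $2^{-39}$.
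\end{proof}

\begin{lemma}\label{lem:moments}
Let $u$ be a non-exceptional unit, and let $q$ satisfy~\eqref{eq:struct} with $v=u$. In~\eqref{eq:X} take $q'=uq$. If $k$ exceeds an absolute constant, then $\kappa_2\le2k$ and $\kappa_2-|\kappa_3|/3\ge k/25$.
\end{lemma}
\begin{proof}
Put $a=a'+qx$, $b=b'+uqx$, $A=w(a)-k/2$ and $B=w(b)-k/2$, so that $X=B-A$. Both $a$ and $b$ are uniform on cosets of $qG$, a group of order at least $N/q$. Call $z\in G$ \emph{sparse} if $\beta(z)\le k^{1/4}$. By Lemma~\ref{lem:beta}(iv),
\begin{equation}\label{eq:sparse}
\text{if $z$ is a sum of boundedly many sparse elements and $qz=0$, then $z=0$.}
\end{equation}

\emph{Step 1: comparison with the uniform distribution.}
Consider a product of boundedly many factors $\sigma(ny_i+\alpha)$, with bounded integers $n\ne0$, possibly multiplied by $\e(zy/N)$ with $z$ sparse. Up to a negligible error, its mean over $y$ in a coset of $qG$ equals its mean over $y\in G$.

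To see this, replace $\sigma$ by its Fej\'er mean $\sigma^*$ of order $2^\ell$. The error is negligible in both means, since $|\sigma^*|\le1$ and $|\sigma(\xi)-\sigma^*(\xi)|\ll2^{-\ell}/\|2\xi\|$. All frequencies that now occur are bounded sums of sparse elements. By~\eqref{eq:sparse}, only the frequency $0$ contributes to either mean. In particular,
\begin{equation}\label{eq:pure}
\E A^2\approx\E B^2\approx k/4,\qquad\E A^3\approx\E B^3\approx0,
\end{equation}
and so $\kappa_2\le2k$.

\emph{Step 2: the mixed moments.}
For an integer $1\le m\le2^\ell$, let $\omega(m)$ be the sparse solution $z$ of $qz=qum$, if there is one. It is unique by~\eqref{eq:sparse}, and it is nonzero since $qm<N$. For $p\in\{1,2\}$ and $I\subseteq\dZ/k\dZ$ with $|I|=p$, put
\[f_I(m)=\prod_{i\in I}|\sin\pi z_i|\prod_{i\notin I}|\cos\pi z_i|\quad(z=\omega(m)),\qquad Q_p(m)=\frac12\sum_{|I|=p}f_I(m).\]
We set $f_I(m)=0$ if $\omega(m)$ does not exist. Let $\chi_I=\prod_{i\in I}(2\varepsilon_i(a)-1)$. Then
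\begin{equation}\label{eq:walsh}
|\E\chi_I\e(mb_i)|\approx f_{I+i}(m).
\end{equation}
Indeed, if $\omega(m)$ exists, then $\e(mb_i)$ is a constant multiple of $\e(2^i\omega(m)a/N)$, and Step~1 lets us compute with independent digits. If it does not exist, no frequency contributes once $\sigma$ is replaced by $\sigma^*$.

We have $A=\frac12\sum_{|I|=1}\chi_I$, $A^2=\frac k4+\frac12\sum_{|I|=2}\chi_I$ and $\E\e(mb_i)=0$. Expanding $B$ by means of $\sigma^*$ and pairing $m$ with $-m$, we obtain
\begin{equation}\label{eq:mixed}
|\E A^pB|\le\frac{2k}\pi\sum_{\substack{1\le m\le2^\ell\\m\text{ odd}}}\frac{Q_p(m)}m+o(1).
\end{equation}
Since $f_I(m)\ll e^{-c\beta(z)}\prod_{i\in I}\|z_i\|$, Lemma~\ref{lem:beta}(ii) shows that
\begin{equation}\label{eq:half}
\sum_{|I|=p}f_I(m)^{1/2}\ll e^{-c\beta(\omega(m))},\qquad\text{whence}\qquad Q_p(m)\ll\max_If_I(m)^{1/2}.
\end{equation}

\emph{Step 3: the tail of~\eqref{eq:mixed}.}
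Let $1\le R\le2^\ell$ and $K_\alpha=\sum_{m=1}^R\e(m(b/N-\alpha))$. The usual bound for geometric sums gives $\E|K_\alpha|^{4/3}\ll R^{1/3}$. Bonami's inequality~\cite{Bo} states that $\E|Y|^4\ll(\E|Y|^2)^2$ for polynomials $Y$ of degree at most two in independent fair signs. By Step~1 it follows that $\E|\sum_I\lambda_I\chi_I|^4\ll1$ whenever $\sum_I|\lambda_I|^2=1$. H\"older's inequality and duality now give $\sum_I|\E\chi_IK_\alpha|^2\ll R^{1/2}$. Integrating over $\alpha\in[0,1]$, we get
\[\sum_{m\le R}\ \sum_{|I|=p}|\E\chi_I\e(mb/N)|^2\ll R^{1/2}.\]
By~\eqref{eq:walsh}, \eqref{eq:half} and H\"older's inequality, $\sum_{m\le R}Q_p(m)\ll R^{7/8}+R/k$. Dyadic summation yields
\begin{equation}\label{eq:tail}
\sum_{R<m\le2^\ell}\frac{Q_p(m)}m\ll R^{-1/8}+\frac\ell k.
\end{equation}
Steps 2 and 3 also apply with $(a,b,u)$ replaced by $(b,a,u^{-1})$. We write $\omega'$ for the resulting map.

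\emph{Step 4: compactness.}
Suppose that $\kappa_2-|\kappa_3|/3<k/25$ along a sequence of data with $k\to\infty$. Passing to a diagonal subsequence, we may assume the following for each fixed odd $m>0$. Either $\omega(m)$ eventually does not exist, or $\beta(\omega(m))\to\infty$, or eventually
\begin{equation}\label{eq:shape}
\omega(m)=\mu_12^{j_1}+\cdots+\mu_n2^{j_n},
\end{equation}
where $n\ge1$ and the odd integers $\mu_l$ do not depend on $k$, and the cyclic distances between the $j_l$ tend to infinity. To obtain~\eqref{eq:shape}, use Lemma~\ref{lem:beta}(iii) and merge the terms whose exponents stay at bounded distance. We assume the same for $\omega'$. In the first two cases $Q_p(m)\to0$, by~\eqref{eq:half}.

\emph{Suppose that $n=1$ never occurs, for $\omega$ or for $\omega'$.}
Let $z$ be of the form~\eqref{eq:shape}. Then $z_{-j_l-j}\to\mu_l2^{-j}$ in $\dR/\dZ$ for each fixed $j\in\dZ$, and $z_i\to0$ if the distance from $i$ to all the $-j_l$ tends to infinity. In particular, the $-j_l-1$ are exactly the indices at which $z_i\to1/2$, and the $\mu_l$ are determined up to order.

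It follows that $f_I(m)\to0$ uniformly over those $I$ that miss one of the indices $-j_l-1$. By~\eqref{eq:half} these $I$ contribute $o(1)$ to $Q_p(m)$. Hence $Q_p(m)\to0$ if $n>p$. If $n=p=2$, only one set $I$ remains. Vi\`ete's product gives $\prod_{j\ge2}|\cos(\pi\mu2^{-j})|=2/(\pi|\mu|)$ for odd $\mu$, and therefore
\[\limsup Q_2(m)\le\frac2{\pi^2|\mu_1\mu_2|}.\]

If $m$ and $m'$ both have $n=2$, then $m'\omega(m)=m\omega(m')$ by~\eqref{eq:sparse}. So on the set of these $m$, the odd integer $|\mu_1\mu_2|$ is proportional to $m^2$, and in particular strictly increasing. For the $l$th smallest such $m$, both $m$ and $|\mu_1\mu_2|$ are thus at least $2l-1$. From~\eqref{eq:mixed} and~\eqref{eq:tail} we conclude that $\E AB=o(k)$ and
\[|\E A^2B|\le\frac{2k}\pi\cdot\frac2{\pi^2}\sum_{l\ge1}\frac1{(2l-1)^2}+o(k)=\frac k{2\pi}+o(k).\]
The same bound holds for $\E AB^2$. With~\eqref{eq:pure} we get $\kappa_2-|\kappa_3|/3\ge(1/2-1/\pi+o(1))k$, a contradiction.

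\emph{Suppose that $n=1$ occurs.}
Then $q(su-r2^j)=0$ with fixed odd integers $r,s$ and some $j=j(k)$. Let $d=\gcd(r,s)$. The element $z=(s/d)uq-(r/d)2^jq$ satisfies $dz=0$ and $\beta(z)\ll k^{1/100}$, so it vanishes by Lemma~\ref{lem:beta}(iv). We may therefore assume that $r$ and $s$ are coprime. Since $u$ is not exceptional, $|rs|\ge3$.

For $y\in qG$ we have $2^{-j}usy=ry$. Thus $sy=0$ forces $y=0$, and multiplication by $s$ permutes $qG$. We can therefore write $a=a'+sy$ and $2^{-j}b=2^{-j}b'+ry$ with $y$ uniform on $qG$. By Step~1, taking $y$ uniform on $G$ instead changes $\kappa_2$ and $\kappa_3$ negligibly. Now Lemma~\ref{lem:rational}(i) gives a contradiction.
\end{proof}

We can now prove the proposition. Exchanging $a$ and $b$ shows that $P^u_{t,k}=P^{u^{-1}}_{u^{-1}t,k}$, so we may assume that~\eqref{eq:struct} holds with $v=u$. The law of $D$ is the average over $a'\in G$ of the laws of the variables~\eqref{eq:X} with $q'=uq$ and $b'=ua'-t$. The integral~\eqref{eq:inv} is linear in the characteristic function. By Lemmas~\ref{lem:edge} and~\ref{lem:moments}, the range $\theta\le k^{-1/20}$ contributes a positive amount $\asymp k^{-1/2}$ to $\delta(D)$. By Proposition~\ref{prp:minor}, the rest contributes $O(k^{-3/5}\log k)$.\qed

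\subsection{Proof of Proposition~\ref{prp:exceptional}}
Multiplying $u$ and $t$ by a power of two does not change $D$. So we may assume that $u=r+y$, where $r=\pm1$ and $y$ has additive order $d\le2^{k^{2/3}}$. Put $D_x=w(ra+x)-w(a)$. By~\eqref{eq:PD} and the known cases $u=\pm1$ of the conjecture~\cite{LLX,CF},
\begin{equation}\label{eq:known}
\delta(D_x)\ge-C2^{-k}\qquad\text{for all }x\in G.
\end{equation}
Moreover,
\begin{equation}\label{eq:rich}
ck^{-1/2}\le\delta(D_x)\le Ck^{-1/2}\qquad\text{if }\beta(x)\ge k/10.
\end{equation}
Indeed, Lemmas~\ref{lem:edge} and~\ref{lem:rational}(ii) handle the range $\theta\le k^{-1/20}$ in~\eqref{eq:inv}. The remaining range is negligible by the second estimate of Proposition~\ref{prp:twist}. For $r=-1$ we use, here and below, that $w(x-a)=k-w(a-x)$ unless $a=x$.

If $a\equiv m\bmod d$, then $D=D_{my-t}$. We detect this congruence by the characters $\e(za/N)$ with $dz=0$. Fourier inversion for each of the values $1,\ldots,k$ of $D_x$, together with the first estimate of Proposition~\ref{prp:twist}, gives
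\[\E\,\mathbf 1_{\{D_x>0\}}\e(za/N)\ll ke^{-c\beta(z)}.\]
Therefore
\begin{equation}\label{eq:mix}
\delta(D)=\frac1d\sum_{m\bmod d}\delta(D_{my-t})+O\Bigl(k\sum_{z\ne0,\ dz=0}e^{-c\beta(z)}\Bigr).
\end{equation}

We claim that the error term is negligible. Let $n=\lceil k^{2/3}\rceil+1$. Since $2^{-n}<1/d$, a solution of $dz=0$ is determined by its digits in any window of length $n$. If $\ch(z)=L$, some window contains at most $Ln/k$ digit changes. So there are at most $2kn^{Ln/k}=2ke^{o(L)}$ such $z$. For $z\ne0$ we have $L\gg k^{1/3}$ by Lemma~\ref{lem:beta}(iv), and summation over $L$ proves the claim.

Suppose that $u$ is not of the form $\pm2^j$. Then $d\ge3$, and $d$ is odd. For each $i$, the points $(my-t)_i$ run through a coset of $\frac1d\dZ/\dZ$. By~\eqref{eq:V},
\[\frac1d\sum_{m\bmod d}\beta(my-t)\ge k\Bigl(\frac14-\frac1{4d^2}\Bigr)\ge\frac{2k}9.\]
As $\beta\le k/2$, at least one fifth of the residues $m$ satisfy $\beta(my-t)\ge k/10$. Now~\eqref{eq:known}--\eqref{eq:mix} give $\delta(D)\ge ck^{-1/2}$.

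Finally, let $d\ge1$ be arbitrary. If $\beta(x)<k/10$, then $\ch(x)<2k/5$. By the entropy bound for binomial sums, there are $O(2^{0.971k})$ such $x$. Hence, for all but $O(k2^{0.971k})$ values of $t$, at most $d/k$ residues $m$ have $\beta(my-t)<k/10$. For these $t$, \eqref{eq:rich} and~\eqref{eq:mix} give $\delta(D)\asymp k^{-1/2}$.\qed

\section{Conclusion}
By Theorem~\ref{thm:main}, Conjecture~GTD has at most finitely many counterexamples $(k,u,t)$. For large $k$ its bound can be attained only by the classical multipliers $\pm2^j$, and the results on algebraic immunity in~\cite{JLWZ} that assume the conjecture become unconditional.

We have not proved the conjecture for $k<k_0$. A first step would be a quantitative form of the compactness argument in Lemma~\ref{lem:moments}. Even then, the small exponents in our estimates would put $k_0$ far beyond the reach of a computer search. It would therefore be interesting to know whether the combinatorial proofs for $u=1$ extend to other multipliers. Another question is to find the best constant $c$ in Theorem~\ref{thm:main}(a) as $k\to\infty$; by~\eqref{eq:mean} it is at most $1/(2\sqrt\pi)$.

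\end{document}
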